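\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thm0}{Theorem}
\newtheorem{cor0}[thm0]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\n}{\mathbf{n}}
\renewcommand{\L}{\Lambda}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Syz}{Syz}
\numberwithin{equation}{section}

\title[Arrangements and normal subgroups of Artin groups]{Arrangements of hypersurfaces and normal subgroups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
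We determine all the normal subgroups of right-angled Artin groups that are fundamental groups of complements of toric arrangements. For hyperplane arrangements we show that such a group is an explicit kernel attached to the incidence graph, and we realize this kernel for every sparse graph. This classifies the hyperplane arrangement groups among kernels of maps to $\Z^3$, and in particular among Artin kernels. We also locate the first non-zero higher homotopy group of the complements we construct.
\end{abstract}

\maketitle

\section*{Introduction}

Serre asked which groups are quasi-projective, that is, fundamental groups of smooth connected complex quasi-projective varieties. When a group is known to be one, it is natural to look for a realization of the simplest kind, such as the complement of an arrangement of hyperplanes or of hypertori. We call the fundamental group of such a complement the \emph{group of the arrangement}.

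Normal subgroups of right-angled Artin groups are a good place to study this question, because of their varied finiteness properties. The kernel of an epimorphism onto $\Z$ is called an \emph{Artin kernel}. If all standard generators go to $1$, it is a Bestvina-Brady group~\cite{BB}. Dimca, Papadima and Suciu~\cite{DPS} showed that the quasi-projective Bestvina-Brady groups are the products of free groups and the groups
\[
N_{K_\n}=\ker(\F_{n_0}\times\dots\times\F_{n_r}\to\Z),\qquad r\ge2,\quad n_i\ge 2.
\]
Artal, Cogolludo and Matei~\cite{ACM} proved that all of them are groups of hyperplane arrangements. They also realized weighted variants $N_\n^{\mathbf d}$ by toric arrangements, and asked which Artin kernels are quasi-projective.

Here we allow an arbitrary normal subgroup of an arbitrary right-angled Artin group, and we prove converses as well as realization theorems. For toric arrangements the answer is complete. Let $\nu_1,\dots,\nu_m\colon\Z^r\to\Z$ be pairwise non-proportional epimorphisms, let $n_i\geq2$, and let $\chi_i\colon\F_{n_i}\to\Z$ be epimorphisms. Put
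\[
N(\nu,\n):=\{(x,g_1,\dots,g_m)\in\Z^r\times\F_{n_1}\times\dots\times\F_{n_m}\mid \chi_i(g_i)=\nu_i(x)\ \forall i\}.
\]

\begin{thm0}\label{t1}
A normal subgroup of a right-angled Artin group is the group of a toric arrangement if and only if it is isomorphic to some $N(\nu,\n)$.

The group $N(\nu,\n)$ is also the group of a hyperplane arrangement if and only if the image of $\nu\colon\Z^r\to\Z^m$ is the lattice of coboundaries of an oriented simple graph with edges $1,\dots,m$.
\end{thm0}

The \emph{incidence graph} $\L$ of a projective hyperplane arrangement joins each \emph{multiple point}, meaning a codimension two flat lying on at least three hyperplanes, to the hyperplanes containing it. A multiple point $p$ of multiplicity $m_p$ carries a free group $F_p$ of rank $m_p-1$, and we put
\[
N(\L):=\ker\Big(\prod_pF_p\to H^1(\L;\Z)\Big)\times\Z^{b_0(\L)-1}.
\]
This also makes sense for abstract incidence graphs, see Section~\ref{s1}. We call $\L$ \emph{sparse} if, for every $k\ge2$, the edges at any $k$ multiple points support at most $k-2$ independent cycles.

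\begin{thm0}\label{t2}
\mbox{}
\begin{enumerate}
\item If a normal subgroup $N$ of a right-angled Artin group $A$ is the group of a hyperplane arrangement with incidence graph $\L$, then $N\cong N(\L)$, and $\Z^{b_1(\L)}$ is a subquotient of $A/N$.
\item Every sparse $\L$ is the incidence graph of an arrangement with real equations, and every complex arrangement with this graph has group $N(\L)$.
\item The kernel of a homomorphism from a right-angled Artin group to $\Z^3$ is the group of a hyperplane arrangement if and only if it is isomorphic to $N(\L)$ for a sparse $\L$.
\end{enumerate}
\end{thm0}

The realization of $N_{K_\n}$ in~\cite{ACM} is the case of (2) in which $\L$ is one cycle with leaves attached. In general $b_1(\L)$ is unbounded. For Artin kernels we obtain the following.

\begin{cor0}\label{c3}
\mbox{}
\begin{enumerate}
\item An Artin kernel is the group of a hyperplane arrangement if and only if it is a finite product of finitely generated free groups and at most one group $N_{K_\n}$.
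\item The group of a hyperplane arrangement is an Artin kernel if and only if the incidence graph has at most one cycle.
\item Every quasi-projective Artin kernel is the group of a toric arrangement.
\end{enumerate}
\end{cor0}

The description of higher homotopy groups in~\cite{ACM} extends as well. In Section~\ref{s1} we attach to $\nu$, or to a sparse $\L$, a combinatorial number $2\le\delta\le\infty$.

\begin{thm0}\label{t4}
The groups $N(\nu,\n)$, and $N(\L)$ for $\L$ sparse, are realized by toric, respectively hyperplane, arrangement complements $M$ with $\pi_i(M)=0$ for $1<i<\delta$, and with $\pi_\delta(M)\neq0$ if $\delta$ is finite.
\end{thm0}

Let us compare Theorem~\ref{t2} with earlier work. When $\L$ is a forest, the group was computed by Fan~\cite{Fan}, and the converse was proved in~\cite{ELST}. Cohen, Falk and Randell~\cite{CFR} studied the map from an arrangement group to $\prod F_p$, identified its cokernel with $H^1(\L;\Z)$, and gave an injectivity criterion in terms of a presentation. They used it to treat several examples and to reprove the theorem of~\cite{ACM}. Graphic arrangements are treated by Cohen and Falk~\cite{CF} and by Koberda and Suciu~\cite{KS}. Conjugation-free presentations for certain real arrangements with cycles are found in~\cite{FG}. The sparsity count is familiar from Whiteley's work on scene analysis~\cite{Wh}.

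For hyperplanes our classification is not complete. The bound $k-2$ cannot be raised to $k-1$, because of the braid arrangement. On the other hand, some arrangements which are not sparse do have group $N(\L)$, for instance suitable graphic arrangements of graphs without $K_4$~\cite{CF}. By Theorem~\ref{obstr} any such arrangement is decomposable in the sense of~\cite{PS}. We do not settle the converse; compare~\cite{CFR}.

\begin{problem}
Is $N(\L)$ the group of every decomposable arrangement with incidence graph $\L$?
\end{problem}

The construction starts from the idea in~\cite{ACM} that a general fiber of a map to $\C^*$ can replace the infinite cyclic cover in low dimensions. We prove a version that allows non-transversal strata of positive dimension, and can therefore be iterated. For the converse, we use Bass-Serre trees to place a quasi-projective normal subgroup inside a product of free groups. The lower central series then identifies the factors with the obvious pencils of the arrangement.

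Sections~\ref{s1} and~\ref{s2} introduce the groups and the arrangements. In Section~\ref{s3} we state the realization and obstruction theorems and deduce the results above. Their proofs occupy Sections~\ref{s4} and~\ref{s5}.

\section{Coabelian kernels}\label{s1}

We write $G'$ for the commutator subgroup and $\gamma_kG$ for the lower central series. We often use that a non-trivial normal subgroup of a non-abelian free group has trivial centralizer, and has finite index if it is finitely generated.

\begin{thm}[\cite{BR,MMV}]\label{sigma}
Let $D$ be a finite product of non-abelian free groups of finite rank, and let $D'\le N\le D$. Then $N$ is of type $\mathrm F_q$ if and only if every non-zero homomorphism $D\to\mathbb R$ vanishing on $N$ is non-zero on more than $q$ factors.
\end{thm}

Any two epimorphisms $\F_n\to\Z$ differ by an automorphism, so $N(\nu,\n)$ does not depend on the $\chi_i$. It is normal in $\Z^r\times\prod\F_{n_i}$. If $L\subset\Z^m$ is the image of $\nu$ and $\chi=\prod\chi_i$, then
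\[
N(\nu,\n)\cong\chi^{-1}(L)\times\ker\nu.
\]
Define $\delta=\delta(\nu)\ge2$ by letting $\delta+1$ be the least size of a linearly dependent subset of $\{\nu_i\}$, with $\delta=\infty$ if there is none.

An \emph{abstract incidence graph} is a finite non-empty simple bipartite graph $\L$ without $4$-cycles. Its vertices are called \emph{lines} and \emph{points}, and each point $p$ is required to have valence $m_p\ge3$. Let $F_p$ have one generator $x_e$ for each edge $e$ at $p$, and the relation $\prod x_e=1$. Orient the edges towards the points. Sending $x_e$ to the cochain dual to $e$ defines the epimorphism $\prod F_p\to H^1(\L;\Z)$ used in the definition of $N(\L)$.

For a set $P$ of points, let $\L_P$ be the union of the edges at $P$, and let $\A_P$ be the set of lines in $\L_P$. Counting vertices and edges gives
\begin{equation}\label{sig}
\sigma(P):=|\A_P|-\sum_{p\in P}(m_p-2)=|P|-b_1(\L_P)+b_0(\L_P).
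\end{equation}
Put
\[
\delta=\delta(\L):=\min\{|P|-b_1(\L_P)\mid b_1(\L_P)>0\},
\]
with $\delta=\infty$ for a forest. Then $\L$ is sparse exactly when $\delta\geq2$. In that case $\sigma(P)\geq3$ for $|P|\geq2$, while $\sigma(\{p\})=2$ and $\sigma(\emptyset)=0$.

By Theorem~\ref{sigma}, neither $N(\nu,\n)$ nor $N(\L)$ has a finite classifying space when $\delta<\infty$.

\begin{example}\label{gain}
Let $\Delta$ be a simple graph with edges $1,\dots,m$. Regard its vertices as lines and the midpoints of its edges as points, and attach $n_i-1\geq 1$ leaves to the $i$-th midpoint. In the resulting $\L$, the number $|P|-b_1(\L_P)$ is the size of a spanning forest of the edge set $P$. Hence $\L$ is sparse. Moreover $N(\L)=\chi^{-1}(L)\times\Z^{b_0(\Delta)-1}$, where $L$ is the lattice of coboundaries of $\Delta$. A cycle of length $r+1$ gives $N_{K_\n}$, with $\delta=r$.
\end{example}

\begin{example}
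Let instead the vertices of $\Delta$ be the points and its edges the lines, adding leaves where needed. Now $\L$ is sparse exactly when any $k\ge2$ vertices of $\Delta$ span at most $2k-3$ edges. For $\Delta=K_{3,3}$ the group is of type $\mathrm F_3$, but $\delta=2$. So the first higher homotopy group in Theorem~\ref{t4} can appear earlier than the finiteness properties suggest.
\end{example}

\section{Arrangements and their pencils}\label{s2}

Throughout, $M$ is the complement of an arrangement and $G=\pi_1(M)$.

\subsection{Hyperplane arrangements}
Hyperplane arrangements are projective and non-empty; an affine one is completed by the hyperplane at infinity. A general plane section has the same group and incidence graph~\cite{HL}, so in questions about $G$ we may work with lines in $\PP^2$. Projection from a multiple point $p$ maps $M$ onto $\PP^1$ minus $m_p$ points. We call the induced maps $f_p\colon G\to F_p$ the \emph{standard pencils}.

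\subsection{Toric arrangements}
A toric arrangement in $\T=(\C^*)^r$ consists of hypertori $\{\nu_i=a\}$, $a\in S_i$, where $\nu_1,\dots,\nu_m$ are pairwise non-proportional primitive characters and the $S_i\subset\C^*$ are finite and non-empty. Its \emph{type} is $(\nu,\n)$, where $n_i=|S_i|+1$. Its \emph{standard pencils} are the maps $f_i\colon G\to F_i:=\pi_1(\C^*\setminus S_i)$ induced by the $\nu_i$. Filling in $S_i$ gives $\chi_i\colon F_i\to\Z$.

\subsection{Split arrangements}
In both settings let $\rho\colon G\to\prod F_i$ be the product of the standard pencils. Each pencil comes from a surjective submersion with connected fibers. Hence it is onto, and its kernel is the image of the group of a general fiber, so is finitely generated (see~\cite{Ca}). The subspaces $f_i^*H^1(F_i;\C)$ are pairwise distinct.

\begin{definition}
An arrangement is \emph{split} if $\rho$ is injective on $G'$.
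\end{definition}

For hyperplanes, the description of $\rho(G)$ in the next proof is from~\cite{CFR}.

\begin{lem}\label{basic}
\mbox{}
\begin{enumerate}
\item Every class in the kernel of $H_1(G)\to\bigoplus H_1(F_i)$ is represented by a central element of $G$.
\item The group of a split arrangement is $N(\L)$, respectively $N(\nu,\n)$, and the standard pencils are the projections to the free factors.
\end{enumerate}
\end{lem}

\begin{proof}
Consider first a line arrangement $\A$. Then $H_1(G)=\Z^\A/(1,\dots,1)$, and $\bigoplus H_1(F_p)$ is the group of $1$-cochains of $\L$ modulo the coboundaries of points. The map between them sends a line to its coboundary. Its cokernel is thus $H^1(\L;\Z)$. Its kernel $Z\cong\Z^{b_0(\L)-1}$ is a direct summand, generated by the sums of the meridians over the components of $\L$.

Suppose $\L$ is disconnected, and let $\mathcal B$ be the set of lines of one component. Send a line outside $\mathcal B$ to infinity. Every line of $\mathcal B$ meets every other affine line outside $\mathcal B$ in a double point. By the Oka-Sakamoto theorem~\cite{OS}, $G$ is the product of the groups of these two affine arrangements. Since $\mathcal B$ is transversal to the line at infinity, a product of its meridians, one for each line, is central. This proves (1).

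The local group at $p$ maps onto $F_p$ and has cyclic image in every other $F_q$. So $\rho(G')=\prod F_p'$, and $\rho(G)$ is the kernel of $\prod F_p\to H^1(\L;\Z)$. Combining $\rho$ with a projection $H_1(G)\to Z$ gives an epimorphism $G\to N(\L)$ with kernel $G'\cap\ker\rho$. This proves (2).

For a toric arrangement, $H_1(G)$ is free abelian and is detected by the winding numbers of the coordinates and of the functions $\nu_i-a$. The kernel in (1) is represented by loops in the subtorus on which all $\nu_i$ are trivial. This subtorus acts on $M$, so the loops are central. The natural map $G\to N(\nu,\n)$ has kernel $G'\cap\ker\rho$. Its image maps onto $\Z^r$. It also contains each $\ker\chi_i$, because the meridians in direction $\nu_i$ normally generate $\ker\chi_i$ and die in the other factors. Hence the map is onto.
\end{proof}

\section{Main theorems}\label{s3}

The following two theorems contain Theorem~\ref{t4} and, by Lemma~\ref{basic}, Theorem~\ref{t2}(2). They are proved in Section~\ref{s4}.

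\begin{thm}\label{toric}
A general toric arrangement of type $(\nu,\n)$ is split. Its complement has $\pi_i=0$ for $1<i<\delta$, and $\pi_\delta\ne0$ if $\delta<\infty$.
\end{thm}

\begin{thm}\label{hyper}
Let $\L$ be sparse. Every hyperplane arrangement with incidence graph $\L$ is split. There is one, with real equations, whose complement has $\pi_i=0$ for $1<i<\delta$, and $\pi_\delta\ne0$ if $\delta<\infty$.
\end{thm}

A right-angled Artin group decomposes as $A=\Z^a\times A_1\times\dots\times A_s$, where each $A_j$ is defined by a graph with at least two vertices which is not a join. For a normal subgroup $G$, let $Q_j\le A_j$ be its projection; we omit the indices with $Q_j=1$. Since $Q_j'=[Q_j,G]$, we have
\begin{equation}\label{sandwich}
\prod Q_j'\ \le\ G\ \le\ \widehat G:=\Z^a\times\prod Q_j\ \le\ A.
\end{equation}
The next two results are proved in Section~\ref{s5}.

\begin{prop}\label{free}
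If $G$ is quasi-projective, every $Q_j$ is a non-abelian free group of finite rank.
\end{prop}

\begin{thm}\label{obstr}
If the group $G$ of a hyperplane or toric arrangement is a normal subgroup of $A$, then the projections $G\to Q_j$ are exactly the standard pencils, up to isomorphisms of the targets. In particular the arrangement is split.
\end{thm}

We record an elementary consequence of~\eqref{sandwich}.

\begin{lem}\label{match}
Every epimorphism $f$ from $G$ onto a non-abelian free group factors through some $Q_j$. If $Q_j$ is free and $\ker f$ is finitely generated, the induced map on $Q_j$ is an isomorphism.
\end{lem}

\begin{proof}
Since $G'\le\prod Q_j'$, some $f(Q_j')$ is a non-trivial normal subgroup. The kernel of $G\to Q_j$ commutes with $Q_j'$, so $f$ kills it. Under the additional hypotheses, the kernel of the induced map is a finitely generated normal subgroup of infinite index in a free group, hence trivial.
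\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Theorem~\ref{obstr} and Lemma~\ref{basic}, $G=N$ is isomorphic to $N(\L)$. The subgroup $\widehat G/G$ of $A/G$ maps onto $\prod F_p/\rho(G)=H^1(\L;\Z)$. This gives (1).

For (3), it remains to show that $\L$ is sparse if $G$ is normal in $A$ and $b_1(\L)\le3$. Otherwise, take a minimal $P$ violating sparsity. Then $\L_P$ is connected and $2\le|P|\le b_1(\L_P)+1\le4$. If $H\in\A_P$ contains $k_H$ points of $P$, we get
\[
2|P|-2\le b_1(\L_P)+|P|-1=\sum_H(k_H-1)\le\sum_H\binom{k_H}2\le\binom{|P|}2.
\]
Thus $P$ consists of four points joined in pairs by six distinct lines. The pencil of conics through $P$ gives an epimorphism $G\to\F_2$ which is non-trivial on the meridians of all six. It cannot factor through any $f_p$, since the six lines are not concurrent. This contradicts Lemma~\ref{match} and Theorem~\ref{obstr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
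The first assertion follows from Theorems~\ref{toric} and~\ref{obstr} and Lemma~\ref{basic}.

Let $L$ be the image of $\nu$. Suppose it is the lattice of coboundaries of a simple graph $\Delta$. Wedging components and adding isolated vertices does not change $L$, so we may assume $b_0(\Delta)-1=\rk\ker\nu$. Then Example~\ref{gain} and Theorem~\ref{hyper} realize $N(\nu,\n)$.

Conversely, let $N(\nu,\n)$ be the group of a hyperplane arrangement. Apply Theorem~\ref{obstr} with $A=\Z^r\times\prod\F_{n_i}$. It identifies the $\F_{n_i}$ with the $F_p$, and $\chi^{-1}(L)$ with the kernel of $\prod F_p\to H^1(\L;\Z)$. In particular each $F_p$ has cyclic image in $H^1(\L;\Z)$. Dually, all simple cycles of $\L$ through $p$ use the same two edges at $p$.

Form $\Delta$ by taking the lines as vertices and joining the ends of these two edges. If $p$ lies on no cycle, add a disjoint edge instead. The graph $\Delta$ is simple, $H^1(\Delta;\Z)=H^1(\L;\Z)$, and $F_p$ maps onto the multiples of the class of its edge. When this class is non-zero it has infinite order, so the resulting epimorphism $F_p\to\Z$ is $\pm\chi_i$. Hence $L$ is the lattice of coboundaries for a suitable orientation of $\Delta$.
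\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
Incidence graphs with $b_1\le1$ are sparse. For such a graph, $N(\L)$ is the product of $\Z^{b_0(\L)-1}$, of the $F_p$ with $p$ on no cycle, and of a group $N_{K_\n}$ if there is a cycle. Every product as in (1) arises in this way, and is an Artin kernel. So (1) and (2) follow from Theorem~\ref{t2}.

For (3), let $G=\ker(\phi\colon A\to\Z)$ be quasi-projective. By Proposition~\ref{free} the $Q_j$ are free. Choose epimorphisms $\chi_j\colon Q_j\to\Z$ through which the restrictions of $\phi$ factor. Then $G$ is the preimage in $\widehat G$ of a subgroup $E$ of $\Z^a\times\prod_j\Z$. The coordinates $\nu_j\colon E\to\Z$ are onto, since $G\to Q_j$ is. The image of $G$ in $\prod Q_j$ is finitely presented, so Theorem~\ref{sigma} excludes $\nu_i=\pm\nu_j$ for $i\neq j$. Thus $G\cong N(\nu,\n)$, and Theorem~\ref{t1} applies.
\end{proof}

\begin{example}
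The group $N_\n^{\mathbf d}$ of~\cite{ACM} is the kernel of the map sending the generators of $\F_{n_i}$ to $d_i>0$, where $\gcd(d_0,\dots,d_r)=1$. Assume $r\ge2$ and $n_i\ge2$, and let $e_i=\gcd\{d_j\mid j\ne i\}$. On the lattice $\{\sum d_ix_i=0\}$ the forms $\nu_i=x_i/e_i$ are onto $\Z$, and the image of $\nu$ is $\{\sum d_ie_iy_i=0\}$. Hence $N_\n^{\mathbf d}$ is the group of a hyperplane arrangement if and only if $d_0e_0=\dots=d_re_r$. This holds for $\mathbf d=(1,2,2)$ and fails for $\mathbf d=(1,1,2)$.
\end{example}

\section{A construction by iterated fibers}\label{s4}

Over a dense Zariski open set of parameters, the complements in an algebraic family of arrangements form a fiber bundle~\cite{Ve}, and so do the targets of their standard pencils. We call these members \emph{general}. In the families below the parameter space is irreducible. So it suffices to check splitting, or a statement about homotopy groups, on a dense set of parameters.

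\subsection{A Lefschetz lemma}
Let $M\subset Y\times\C^*$ be the complement of finitely many affine hyperplanes, with $Y=\C^n$, or of finitely many hypertori, with $Y=(\C^*)^n$. Let $u$ be the last coordinate. A \emph{flat} is a connected component of an intersection of these hypersurfaces in $Y\times\C^*$, the whole space included. A flat is \emph{vertical} if $u$ is constant on it.

\begin{lem}\label{lef}
Let $d\geq2$, and suppose that every vertical flat has codimension greater than $d$. For all but finitely many $t$, the inclusion of $M_t=M\cap\{u=t\}$ in $M$ induces isomorphisms
\[
\pi_1(M_t)\cong\ker(u_*\colon\pi_1(M)\to\Z),\qquad \pi_i(M_t)\cong\pi_i(M)\quad(1<i<d).
\]
\end{lem}

\begin{proof}
Choose $t$ outside the bifurcation set of $u|_M$, and let $\widehat M\subset Y\times\C$ be the infinite cyclic cover given by $u=te^w$. There is $\varepsilon>0$ such that $\widehat M\cap\{|w|^2<\varepsilon\}$ deformation retracts onto $M_t$. It suffices to show that every map $h\colon(D^i,\partial D^i)\to(\widehat M,M_t)$ with $i\le d$ deforms into this set relative to the boundary. Choose $b>\varepsilon$ with $|w|^2<b$ on the image of $h$.

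Let $\mu(y)=\sum|y_k|^2$ in the linear case and $\mu(y)=\sum(\log|y_k|)^2$ in the toric case. The slice at $w$ of a non-vertical flat is an affine subspace of $Y$, or a finite union of translated subtori, and it moves continuously by translations as $w$ varies. The critical points of $\mu$ on a component of a slice are its minima. So the critical values are bounded for $|w|^2\le b+1$. Let $R$ exceed this bound and the values of $\mu$ on the image of $h$. Take a smooth unbounded function $\theta$ which vanishes on $(-\infty,R]$ and has positive derivative afterwards. Then
\[
\varphi(y,w)=|w|^2+\theta(\mu(y))
\]
is proper on $Y\times\C$.

On the whole preimage of a non-vertical flat, $\varphi$ has no critical point with $0<\varphi\le b+1$. Indeed, where $\mu>R$ its differential is non-zero along the slice. Where $\mu\le R$ we have $w\neq0$ and $d\varphi=d|w|^2$, and $w$ is a submersion on the preimage of the flat.

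Stratify $Y\times\C$ by the lifted arrangement, which is locally analytically a hyperplane arrangement. Approximate $\varphi$ closely by a proper stratified Morse function $\varphi_1$ \cite[Part~I, Ch.~2]{GM}. The preimages of flats are closed submanifolds. Hence, by compactness, all critical points with $\varepsilon/2\le\varphi_1\le b$ lie on strata coming from vertical flats.

At a critical point on a stratum of codimension $c$, the Morse data for $\widehat M$ are the product of the tangential and the normal data \cite[Part~I, Ch.~10]{GM}. Up to homotopy, the normal data are the pair formed by the complement of a central arrangement in $\C^c$ and its section by a general affine hyperplane. This pair is $(c-1)$-connected by the Lefschetz theorem~\cite{HL}. As $c>d$, the pair
\[
\big(\widehat M\cap\{\varphi_1\le b\},\ \widehat M\cap\{\varphi_1\le\varepsilon/2\}\big)
\]
is $d$-connected. For a close enough approximation $h$ is a map into this pair, and its second member lies in $\{|w|^2<\varepsilon\}$.
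\end{proof}

In both applications the standard pencils of $M_t$ will be the restrictions of those of $M$. Since $\pi_1(M_t)\to\pi_1(M)$ is injective, splitting then passes from $M$ to $M_t$.

\subsection{Toric arrangements}
\begin{proof}[Proof of Theorem~\ref{toric}]
Start from $M_0=\T\times\prod_i(\C^*\setminus S_i)$, with coordinates $(x,y_1,\dots,y_m)$. It is the complement of a split toric arrangement, and it is aspherical. Let $M_j\subset M_{j-1}$ be the fiber of $u_j=y_j/\nu_j(x)$ over a general $t_j$.

A flat of the arrangement defining $M_{j-1}$ is vertical for $u_j$ only if both $y_j$ and $\nu_j(x)$ are constant on it. Then $\nu_j$ lies in the span of those $\nu_i$, $i<j$, that define the flat. This span has dimension at least $\delta$, so the flat has codimension at least $\delta+1$. By Lemma~\ref{lef} and induction, $M_m$ is split and $\pi_i(M_m)=0$ for $1<i<\delta$. But $M_m$ is the complement in $\T$ of the arrangement with sets $t_i^{-1}S_i$, and the parameters so obtained are dense.

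Suppose $\delta<\infty$, and let $\Pi$ be the rational span of a smallest dependent subset of $\{\nu_i\}$. Write $\T=\T_\Pi\times\T''$, where the characters of $\T_\Pi$ are those lying in $\Pi$. The hypertori with $\nu_i\in\Pi$ define a general arrangement in $\T_\Pi$, whose complement $M_\Pi$ has the homotopy type of a finite complex of dimension at most $\delta$. By the above, $\pi_i(M_\Pi)=0$ for $1<i<\delta$, and $\pi_1(M_\Pi)$ has no finite classifying space. Therefore $\pi_\delta(M_\Pi)\neq0$.

Choose a one-parameter subgroup $\lambda$ of $\T''$ on which all the other $\nu_i$ are non-trivial. For small $s$, translation by $\lambda(s)$ moves any given compact subset of $M_\Pi\times\{1\}$ into $M$. Hence $\pi_\delta(M)\to\pi_\delta(M_\Pi)$ is onto.
\end{proof}

\subsection{Hyperplane arrangements}
Let $\L$ be sparse, with set of lines $\A$. For each point $p$ take $m_p-2$ general linear equations in the variables $z_H$, $H\in\A_{\{p\}}$. Let $E\subset\C^\A$ be the space of common solutions. For $B\subset\A$, the forms $z_H|_E$, $H\in B$, span a space of dimension
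\begin{equation}\label{rank}
\rk B=\min_P\Big(|B\cup\A_P|-\sum_{p\in P}(m_p-2)\Big)=\min_P\big(|B\setminus\A_P|+\sigma(P)\big).
\end{equation}
Indeed, by the Frobenius-K\"onig theorem, the rank of a general matrix with prescribed support is the least number of rows and columns covering the support. So the columns outside $B$ have rank $\min_P\big(\sum_{p\notin P}(m_p-2)+|\A_P\setminus B|\big)$. For $B=\emptyset$ this says that the equations are independent, because $\sigma\ge0$. Subtracting the dimension of $E\cap\{z_H=0,\ H\in B\}$ from that of $E$ gives~\eqref{rank}.

By~\eqref{rank} and sparsity, the $z_H|_E$ are non-zero and pairwise independent, and three of them are dependent exactly when their lines have a common point in $\L$. They thus define an arrangement in $\PP(E)$ with incidence graph $\L$. We denote its complement by $M(\L)$. The general coefficients can be taken real.

\begin{lem}\label{cut}
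The arrangement just defined is split, and $\pi_i(M(\L))=0$ for $1<i<\delta(\L)$.
\end{lem}

\begin{proof}
Let $\L^0$ be the disjoint union of the stars of the points and of the isolated lines of $\L$. Then $M(\L^0)$ is a product of punctured projective lines and a torus, so it is split and aspherical. We pass from $\L^0$ to $\L$ through graphs $\L^j$, identifying at each step two lines $H,H'$ with no common point. Identifying vertices does not lower first Betti numbers, so $b_1(\L^j_P)\le b_1(\L_P)$ and all $\L^j$ are sparse.

Put $H'$ at infinity and let $u=z_H/z_{H'}$ on $M(\L^j)$. Substituting $z_H=tz_{H'}$ in the equations shows that the general fibers of $u$ are the spaces $M(\L^{j+1})$, for a dense set of coefficients. By Lemma~\ref{lef}, it suffices to show that each vertical flat has codimension $c>\delta=\delta(\L)$.

We compute in $\L^j$. Let $B$ be the set of hyperplanes containing the flat. Neither $z_H$ nor $z_{H'}$ is in the span of $B$, but some $z_H-\alpha z_{H'}$ is. Thus
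\[
\rk(B\cup\{H\})=\rk(B\cup\{H'\})=\rk(B\cup\{H,H'\})=c+1.
\]
Let $P$ attain the minimum in~\eqref{rank} for $B\cup\{H,H'\}$. If $H\notin\A_P$, the same $P$ would give $\rk(B\cup\{H'\})\le c$. So $H\in\A_P$, and likewise $H'\in\A_P$.

Let $P_1,\dots,P_l$ be the sets of points of the components of $\L^j_P$. Then
\[
c+1\le\rk(B\cup\A_P)\le|B\setminus\A_P|+\sum_k\rk\A_{P_k}\le|B\setminus\A_P|+\sum_k\sigma(P_k)=c+1.
\]
Hence the spans of $B\setminus\A_P$ and of the $\A_{P_k}$ form a direct sum. If $H$ and $H'$ were in different components, projecting $z_H-\alpha z_{H'}$ to the summand of $H$ would put $z_H$ in the span of $B$. So they are in the same component, and identifying them creates a cycle. Therefore $b_1(\L_P)\ge b_1(\L_P^j)+1>0$, and by~\eqref{sig}
\[
\delta\le|P|-b_1(\L^j_P)-1\le\sigma(P)-2\le c-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
We first show that the line arrangements with graph $\L$ form a connected family, using the notion of inductive connectedness of Nazir and Yoshinaga~\cite{NY}. Every non-empty subarrangement $\mathcal B$ has a sparse incidence graph. If each of its lines contained at least three of its multiple points, then, with multiplicities taken in $\mathcal B$,
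\[
\sum_p(m_p-2)\ge\tfrac13\sum_pm_p\ge|\mathcal B|.
\]
This is impossible, since $\sigma$ is positive on non-empty sets. So the lines can be ordered in such a way that $H_j$ contains at most two multiple points of $\{H_1,\dots,H_j\}$.

The realization space of the first $j$ lines is then Zariski open in a bundle, with fiber $\PP^2$, $\PP^1$ or a point, over that of the first $j-1$. It is therefore irreducible, and hence connected. By Randell's theorem~\cite{Ra}, the complements along a path of realizations are identified by an isotopy, which preserves meridians. The kernel of $f_p$ is normally generated by the meridians of the lines missing $p$. Thus all realizations are split, by Lemma~\ref{cut}.

It remains to see that $\pi_\delta(M(\L))\ne0$ if $\delta<\infty$. A set attaining the minimum in the definition of $\delta$ has $\L_P$ connected, so $\sigma(P)=\delta+1$. Take $P$ maximal with $b_1(\L_P)>0$ and $\sigma(P)=\delta+1$. Every strictly larger set has $\sigma\ge\delta+2$. For $B\supset\A_P$, the minimum in~\eqref{rank} is attained on a set containing $P$. Hence $\A_P$ has rank $\delta+1$, and adding any hyperplane raises the rank. In other words, $\A_P$ is a localization.

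The complement of a localization of a central arrangement is a homotopy retract of the whole complement, and coning does not change higher homotopy groups. So if $\pi_\delta(M(\L))$ vanished, the complement of $\A_P$ in $\PP^\delta$ would have $\pi_i=0$ for $1<i\le\delta$, and would be aspherical. But $\A_P$ is split and its graph has a cycle, so its group has no finite classifying space.
\end{proof}

\section{Trees and obstructions}\label{s5}

\subsection{The irreducible factors}
We need the following consequence of Arapura's theorem~\cite[Ch.~V]{Ar}; see also~\cite{Ca}.

\begin{thm}\label{arapura}
The kernel of an epimorphism from a quasi-projective group $G$ onto a non-abelian free group $\Phi$ contains a finitely generated normal subgroup $J$ of $G$ such that $G/J$ is a Fuchsian group.
\end{thm}

In more detail, the characters of $\Phi$ pull back into a positive-dimensional component, through the origin, of the first characteristic variety. By Arapura's theorem this component comes from a map onto a hyperbolic curve with connected general fiber. Take for $J$ the image of the group of that fiber, so that $G/J$ is the orbifold group of the curve. The image of $J$ in $\Phi$ is finitely generated, normal and contained in $\Phi'$, hence trivial.

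The next proof is in the spirit of Py's study of K\"ahler subgroups of Coxeter and right-angled Artin groups through actions on trees~\cite{Py}.

\begin{proof}[Proof of Proposition~\ref{free}]
Fix $j$ and write $Q=Q_j$. Choose a vertex $v$ of the graph of $A_j$. Then $A_j$ is an HNN extension, with stable letter $v$, over the subgroup $C$ generated by the neighbors of $v$. Let $T$ be its Bass-Serre tree. As $v$ has a non-neighbor, the action is minimal and preserves no end or pair of ends.

The action is also faithful. Otherwise, let $U$ be the set of vertices occurring in reduced words for elements of its kernel. It is non-empty and misses $v$. Since the graph is not a join, there are non-adjacent vertices $x\in U$ and $y\notin U$. If $x$ occurs in an element $g$ of the kernel, then $y$ occurs in $ygy^{-1}$, a contradiction. These properties of a tree action pass to non-trivial normal subgroups. Hence \emph{every non-trivial subnormal subgroup of $A_j$ contains a hyperbolic element}.

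For a normal subgroup $B$ of finite index in $A_j$, let $\psi_B\colon B\to\pi_1(B\backslash T)$ be the quotient by the subgroup generated by the elliptic elements. If $B_1\le B$, then $\psi_B|_{B_1}$ factors through $\psi_{B_1}$. The group $C$ is a retract of a residually finite group, hence separable. So any given finite set of edges maps injectively to $B\backslash T$ once $B$ is small enough. This has two consequences for small $B$. First, all vertices of $B\backslash T$ have valence at least three, so its group is non-abelian. Second, the axis of a given hyperbolic element $g$ maps to $B\backslash T$ without backtracking, since only finitely many pairs of consecutive edges need checking modulo $g$. Then $\psi_B$ kills no non-trivial power of $g$ lying in $B$.

Apply this to a hyperbolic element of $Q$, and put $S=Q\cap B$. Then $\Phi=\psi_B(S)$ is a non-trivial normal subgroup of $\pi_1(B\backslash T)$, so it is non-abelian free. The preimage $G_0$ of $S$ in $G$ has finite index and is quasi-projective. Let $J\le G_0$ be given by Theorem~\ref{arapura}, and let $\bar J$ be its image in $S$.

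We claim that $\bar J=1$. Otherwise it contains a hyperbolic element. Then, for a small $B_1\le B$, the group $\psi_{B_1}(\bar J\cap B_1)$ is a non-trivial finitely generated normal subgroup of the free group $\psi_{B_1}(S\cap B_1)$. It has infinite index, because the quotient maps onto a subgroup of finite index in $\Phi$. This is impossible.

Thus $J\le\ker(G_0\to S)$. Conversely, this kernel commutes with the subgroup $S'\le Q'\cap B\le G_0$. The image of $S'$ in the Fuchsian group $G_0/J$ maps onto $\Phi'$, so it is non-elementary and has trivial centralizer. It follows that $S\cong G_0/J$. Being torsion-free, $S$ is free or is the group of a closed orientable surface.

Suppose the latter. The group $S$ is normal in $A_j$, and $H^q(S;\Z A_j)$ is $\Z[A_j/S]$ for $q=2$ and zero otherwise. By the Hochschild-Serre spectral sequence, the right action of $S$ on $H^*(A_j;\Z A_j)$ is trivial. This is the compactly supported cohomology of the universal cover of the Salvetti complex. Let $k$ be its dimension. A $k$-cube at the base vertex lies in a flat stabilized by a subgroup $\Z^k$. The cocycle dual to the cube is non-zero on this flat, viewed as a locally finite cycle. Its translates by $S$ have the same value, so all $S$-translates of the cube lie in the flat. Hence $S\le\Z^k$, which is absurd.

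So $Q$ is finitely generated, torsion-free and virtually non-abelian free. By Stallings' theorem it is free.
\end{proof}

\subsection{Identifying the pencils}
Let $G$ be the group of a hyperplane or toric arrangement. Put
\[
V=H^1(M;\C),\quad I=\ker\big(\textstyle\bigwedge^2V\to H^2(M;\C)\big),\quad \Syz=\ker\big(V\otimes I\to\bigwedge^3V\big).
\]
The spaces $I$ and $\Syz$ are dual to the parts of degree two and three of the holonomy Lie algebra (see~\cite{Fa,PS}). Since $M$ is the complement of a hypersurface in a projective space, Kohno's theorem~\cite{Ko} identifies that algebra with the graded Lie algebra of $G$ over $\C$. This gives natural isomorphisms
\begin{equation}\label{dual}
I\cong\operatorname{Hom}(\gamma_2G/\gamma_3G,\C),\qquad\Syz\cong\operatorname{Hom}(\gamma_3G/\gamma_4G,\C).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{obstr}]
By Proposition~\ref{free} and Lemma~\ref{match}, the standard pencils are distinct projections $G\to Q_j$, say those with $j\le m$. We have to show that there are no others.

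First, $G'=\prod Q_j'$. Indeed, an element $g\in Q_j'$ dies in the homology of the target of every standard pencil. By Lemma~\ref{basic}, $g=zg'$ with $z$ central in $G$ and $g'\in G'$. Now $z$ projects trivially to every $Q_k$, because it is central. It also projects trivially to $\Z^a$, because $g$ and $g'$ do. So $z=1$.

Consequently $\gamma_kG=\prod_j\gamma_kQ_j$ for all $k\ge2$. Writing $V_j\subset V$ for the pull-back of $H^1(Q_j;\C)$, we obtain from~\eqref{dual}
\begin{equation}\label{dec}
I=\bigoplus_j\textstyle\bigwedge^2V_j,\qquad\displaystyle\Syz\subset\bigoplus_jV_j\otimes\textstyle\bigwedge^2V_j.
\end{equation}
It thus suffices to prove that $I$ equals $I_0:=\bigoplus_{j\le m}\bigwedge^2V_j$. For hyperplanes this is the Orlik-Solomon presentation in degree two~\cite{OT}.

In the toric case $V=W\oplus U_1\oplus\dots\oplus U_m$. Here $W$ is the space of invariant $1$-forms, and $U_i$ has the basis $\omega_H=d\log(\nu_i-a)$, where $H=\{\nu_i=a\}$ and $a\in S_i$. With $\tau_i=d\log\nu_i$ we have $V_i=U_i\oplus\C\tau_i$. Logarithmic forms inject into cohomology~\cite{De}, so $I$ consists of the quadratic relations that hold among the forms themselves.

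Suppose $\eta\in I\setminus I_0$. Then $\eta$ has a non-zero component in some $U_i\otimes U_k$ with $i\ne k$. Otherwise, modulo $I_0$, it would read $\sum_H\omega_H\wedge\alpha_H+\beta$ with $\alpha_H\in W$ and $\beta\in\bigwedge^2W$. Taking the residue along $H=\{\nu_i=a\}$ would give $\alpha_H\in\C\tau_i$. Then $\beta=0$ and $\eta\in I_0$.

Let $\Pi\subset W$ be the plane spanned by $\tau_i$ and $\tau_k$. Write $\T=\T_\Pi\times\T''$ and choose $\lambda$ as in the proof of Theorem~\ref{toric}. Translate the relation $\eta$ by $\lambda(s)$ and let $s\to0$. The forms in $W$, and those in $U_l$ with $\tau_l\in\Pi$, are unchanged. Every other $\omega_H$ tends to an element of $W$. Now restrict to $\T_\Pi$ and pull back to $\T$. These operations preserve the component in $U_i\otimes U_k$, so we may assume
\[
\eta\in\textstyle\bigwedge^2\big(\Pi\oplus\bigoplus_{\tau_l\in\Pi}U_l\big).
\]

For every $\alpha\in\Pi$ we then have $\alpha\wedge\eta\in V\wedge I_0$. Indeed, terms of $\eta$ in $\bigwedge^2\Pi$ give zero, and $\bigwedge^2U_l\subset I_0$. For terms in $\Pi\otimes U_l$, every element of $\bigwedge^2\Pi$ is divisible by $\tau_l$. For terms in $U_l\otimes U_{l'}$ with $l\neq l'$, write $\alpha$ as a combination of $\tau_l$ and $\tau_{l'}$.

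So there is $\xi\in V\otimes I_0$ with $\alpha\otimes\eta-\xi\in\Syz$. By~\eqref{dec}, $\eta$ has a non-zero component $\eta_j\in\bigwedge^2V_j$ for some $j>m$, and $\alpha\otimes\eta_j\in V_j\otimes\bigwedge^2V_j$. Hence $\Pi\subset V_j$, and $\tau_i\wedge\tau_k\in I$. This is false, because $\nu_i$ and $\nu_k$ are independent. Therefore $I=I_0$.

We conclude that $\rho$ is the projection $G\to\prod Q_j$, which is injective on $G'$.
\end{proof}

\end{document}
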